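\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\title[Distance to shear flows]{Double exponential bounds for 3-D Navier--Stokes
equations in terms of the local distance to shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative Escauriaza--Seregin--\v Sver\'ak theorem in which no
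critical norm of the velocity is assumed bounded. In each ball we measure only
the distance of the velocity gradient from a family of shear flows. The
orientation of the shear is chosen freely for every ball, scale and time, and its
amplitude is unrestricted. If these distances are bounded in a critical
Besov-type sense, with no smallness, then all spatial derivatives of the solution
obey double exponential bounds. At a blow-up time the distances must therefore
grow at least at a double logarithmic rate along a sequence of times. The same
rate follows for $\inf_{|\e|=1}\|u(t)\times\e\|_X$, where $X$ is $L^3$ or
$\dot B^{-1+3/p}_{p,q}$ with $3<p,q<\infty$. At the endpoint $q=\infty$ the
hypothesis gives a polynomial bound for the whole velocity in
$\dot B^{1/2}_{2,\infty}$. The main new estimate shows that the energy flux of a
field which is locally close to a shear is sublinear in the scaled energy.

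\medskip
\noindent\textit{Keywords: quantitative regularity, blow-up criteria, critical
Besov spaces, energy flux.}

\noindent\textit{Mathematics Subject Classification: 35Q30, 35B44, 76D05.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of earlier work}
We study the incompressible Navier--Stokes system
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u=-\nabla P,\qquad \nabla\cdot u=0,
\qquad x\in\R^3 .
\end{equation}
A solution is called \emph{classical} if it is smooth and all derivatives of
$u$ and $P$ lie in $L^\infty_tL^2_x$ on compact time intervals. It \emph{blows up
at} $T_*<\infty$ if $[0,T_*)$ is its maximal interval of existence. A quantity is
\emph{critical} if it is unchanged by
\begin{equation}\label{scaling}
u(t,x)\mapsto ru(r^2t,rx),\qquad r>0 .
\end{equation}

Escauriaza, Seregin and \v Sver\'ak \cite{ESS} showed that $\|u(t)\|_{L^3}$ is
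unbounded at a blow-up time. Gallagher, Koch and Planchon \cite{GKP} and Albritton
\cite{Alb} extended this to $\dot B^{-1+3/p}_{p,q}$, $3<p,q<\infty$. Tao
\cite{Tao} made the $L^3$ theorem quantitative, with a triple exponential bound
and a triple logarithmic rate. Barker and Prange \cite{BP} found a logarithmic
rate under a Type~I hypothesis, and Palasek \cite{Pal} removed one exponential for
axisymmetric solutions. Liu and Meng \cite{LM} have recently proved a double
exponential bound in $L^3$ without symmetry.

Our starting point is the work of Hu, Nguyen, Nguyen and Zhang \cite{HNNZ} in
Besov spaces. Assuming, for all $t\in[0,T]$, that
\begin{equation}\label{HNNZ}
\|u(t)\|_{\dot B^{-1+3/p}_{p,\infty}}\le M,\qquad
\big\||D|^{-1+3/p}u(t)\big\|_{L^p}^p\le A,
\end{equation}
they bound $T^{1/2}\|u(T)\|_{L^\infty}$ by a multiple of
$\exp(A\exp\exp(M^{c_p}))$.

All these theorems control the entire velocity. Another line of work asks how much
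of the velocity needs to be controlled. There are criteria on two components of
the velocity \cite{BC} or of the vorticity \cite{CC}, and on one component
\cite{CW,CZ,WWZ}. Miller \cite{Mil} and Liu and Zhang \cite{LZ} allow the
distinguished direction to vary, subject to regularity conditions on it. Those
criteria use integrability in time, or smallness. Boundedness in time of a large
critical norm gives neither.

In this paper we join the two lines. We show that the quantitative theory needs no
control on the part of the flow that is locally a shear, whatever its direction.

\subsection{Main results and strategy of the proofs}
Write $(\nabla v)_{ab}=\partial_bv^a$. For a line or a plane $V\subset\R^3$
through the origin, let
\[
\Sh(V):=\{B\in\R^{3\times3}:\ \operatorname{im}B\subset V\subset\ker B\},
\qquad d_V(B):=\dist(B,\Sh(V)),
\]
where matrices carry the Euclidean norm. The gradient of a parallel flow
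$(0,0,f(x_1,x_2))$ takes values in $\Sh(\R\e_3)$. The gradient of a layered flow
$(f(x_3),g(x_3),0)$ takes values in $\Sh(\e_3^\perp)$.

Fix $3<p<\infty$ and put $\kappa=1-1/p$. For a divergence-free field $v$, set
$F_\sigma:=\nabla e^{\sigma\Delta}v$ and define the \emph{shear numbers}
\begin{equation}\label{beta}
\beta_v(x,r)^2:=\min_V\ r^2\int_0^{r^2}\Big(\frac\sigma{r^2}\Big)^{\kappa}
e^{r^2\Delta}\big[d_V(F_\sigma)^2\big](x)\,d\sigma .
\end{equation}
Thus $\beta_v(x,r)$ is the dimensionless distance of $\nabla v$ from the best
space of shears near $B(x,r)$, in a local Sobolev norm of negative order. The
definition is modelled on the $\beta$-numbers of Jones \cite{Jones}. The minimizing
$V$ depends on $(x,r)$, and no compatibility between these choices is required.
For $2\le q\le\infty$ we form the critical quantity
\begin{equation}\label{bracket}
[v]_{p,q}:=\big\|b_v\big\|_{L^q((0,\infty);\,dr/r)},\qquad
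b_v(r):=r^{-3/p}\|\beta_v(\cdot,r)\|_{L^p(\R^3)} .
\end{equation}
Lemma~\ref{lem:beta} gives $[v]_{p,\infty}\le C[v]_{p,q}$ and, for every unit
vector $\e$,
\begin{equation}\label{compare}
[v]_{p,q}\le C\min\Big\{\|v\times\e\|_{\dot B^{-1+3/p}_{p,q}},\
\|v\cdot\e\|_{\dot B^{-1+3/p}_{p,q}}
+\|(\curl v)\cdot\e\|_{\dot B^{-2+3/p}_{p,q}}\Big\}.
\end{equation}
The left side can be arbitrarily small while the right side is arbitrarily large
for all $\e$; see Remark~\ref{rem:example}.

\begin{theorem}[Quantitative regularity]\label{thm:1}
Let $3<p<\infty$ and $2\le q<\infty$. Let $u$ be a classical solution of
\eqref{NS} on $[0,T]$ such that, for some $M\ge2$ and $A\ge1$,
\begin{align}
&\sup_{0\le t\le T}[u(t)]_{p,\infty}\le M,\label{hypM}\\
&[u(T)]_{p,q}^q\le A.\label{hypA}
\end{align}
Put $\cE:=2+T^{-1/2}\|u(0)\|_{L^2}^2$. Then for every integer $k\ge0$,
\begin{equation}\label{main}
T^{\frac{1+k}2}\|\nabla^ku(T)\|_{L^\infty}\le
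C_k\Big(\cE^4\exp\big(A\exp(qM^{c_p})\big)\Big)^{1+k},
\end{equation}
where $c_p$ depends only on $p$.
\end{theorem}

Since $L^p\subset\dot B^0_{p,p}$, the assumptions \eqref{HNNZ} imply \eqref{hypM}
and \eqref{hypA} with $q=p$, up to constants. The estimate \eqref{main} then has
one exponential fewer than that of \cite{HNNZ}, and \eqref{hypA} is needed at the
final time only. The price is the polynomial factor in $\cE$, which is absent from
\cite{HNNZ,LM,Tao}. Some dependence on the data is natural here, since shear flows
of any amplitude have $\beta=0$. It has no effect on blow-up rates.

\begin{theorem}[Blow-up rates]\label{thm:2}
Let $3<p<\infty$ and $2\le q<\infty$, and let a classical solution $u$ blow up at
$T_*$. There is $\gamma>0$, depending only on $p$, such that
\begin{equation}\label{rate}
\limsup_{t\nearrow T_*}
\frac{[u(t)]_{p,q}}{(\ln|\ln(T_*-t)|)^{\gamma}}=+\infty .
\end{equation}
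If in addition $[u(t)]_{p,\infty}\le M$ for all $t<T_*$, with $M\ge2$, then
\begin{equation}\label{rate2}
\liminf_{t\nearrow T_*}\frac{[u(t)]_{p,q}^q}{|\ln(T_*-t)|}
\ge\frac12\exp(-qM^{c_p}).
\end{equation}
\end{theorem}

Taking one $V$ for all balls at each time gives the following special cases. They
follow from \eqref{compare} and the embeddings
$L^3\subset\dot B^{-1+3/p}_{p,3}$ and $L^{3/2}\subset\dot B^{-2+3/p}_{p,3}$.

\begin{corollary}
Let $\omega=\curl u$. In \eqref{rate} one may replace $[u(t)]_{p,q}$ by
\[
\inf_{|\e|=1}\|u(t)\times\e\|_{\dot B^{-1+3/p}_{p,q}}\quad\text{or}\quad
\inf_{|\e|=1}\Big(\|u(t)\cdot\e\|_{\dot B^{-1+3/p}_{p,q}}
+\|\omega(t)\cdot\e\|_{\dot B^{-2+3/p}_{p,q}}\Big).
\]
With an absolute exponent $\gamma$, one may also replace it by
\[
\inf_{|\e|=1}\|u(t)\times\e\|_{L^3}\quad\text{or}\quad
\inf_{|\e|=1}\big(\|u(t)\cdot\e\|_{L^3}+\|\omega(t)\cdot\e\|_{L^{3/2}}\big).
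\]
\end{corollary}

Our third result says that the endpoint hypothesis \eqref{hypM} alone controls the
whole velocity. Recall that $\dot B^{1/2}_{2,\infty}$ embeds in $L^{3,\infty}$,
and hence in every $\dot B^{-1+3/p}_{p,\infty}$ with $p>3$.

\begin{theorem}[Endpoint bound]\label{thm:3}
Let $3<p<\infty$. A classical solution on $[0,T]$ satisfying \eqref{hypM} obeys
\[
\sup_{0\le t\le T}\|u(t)\|_{\dot B^{1/2}_{2,\infty}}
\le C_p\big(\|u(0)\|_{\dot B^{1/2}_{2,\infty}}+M^{3p+1}\big).
\]
\end{theorem}

We do not claim that \eqref{hypM} alone implies regularity. A Type~I singularity
has been announced by Alp\"oge and Buckmaster; see the account in \cite{LR}. We
also do not decide whether the double exponential is optimal, and our method does
not reach a hypothesis on a single velocity component.

\medskip
\noindent\textbf{Main novelties and proof strategy.}
In \cite{GKP,HNNZ} one passes from a Besov bound to an energy bound by subtracting
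Picard iterates. That is not available here, because the hypothesis does not bound
$u$ in any function space. We work instead with the energy flux through the scale
$r$, in the coarse-grained form of \cite{CET}, and with Johnson's exact formula
\cite{Joh} for the stress of a Gaussian filter. Let $Y^2$ be the scaled energy
below the scale $r$. The flux is cubic in $Y$, while dissipation is only quadratic.

Two properties of shears close this gap. First, the product of two matrices in
$\Sh(V)$ is zero. The flux density therefore contains a factor $\beta$, with a
separate choice of $V$ at each point. This leaves a quadratic bound with the large
constant $M$. Second, a shear is constant along $V$. A large gradient at one point
must then persist along a long segment, which costs energy. This lowers the
pointwise bound from $Y$ to $Y^{5/6}M^{1/6}$. Since $p<\infty$, the flux becomes
$O(Y^{2-1/(3p)})$ up to absorbable terms, and dissipation wins for every $M$.

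The second property has another use. If $\beta$ is very small at one scale, then
the whole velocity is very small at much finer scales. It remains to show that a
very small terminal velocity forces regularity. Here we use backward uniqueness
and unique continuation, as in \cite{ESS,Tao}. To lose only one exponential at
this step we follow the scheme of Liu and Meng \cite{LM}: we look for a regular
region on one side of an exceptional point, and keep a margin in time. We carry it
out under weaker bounds than theirs. A single Carleman weight, which vanishes on
the parabolic boundary of a ball, replaces their iteration. Counting scales
produces the second exponential.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:pre} collects the properties of the shear numbers and some
classical facts. Section~\ref{sec:energy} estimates the flux and the scaled energy.
Section~\ref{sec:reg} proves regularity for small terminal velocity. The theorems
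are proved in Section~\ref{sec:proofs}, and the two linear estimates of
Section~\ref{sec:reg} in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We write $\|\cdot\|_m$ for the norm of $L^m(\R^3)$, $G_\sigma$ for the kernel of
$e^{\sigma\Delta}$, and $\dot\Delta_j$ for the homogeneous Littlewood--Paley
blocks. Constants $C,c$ may depend on $p$, except in Section~\ref{sec:reg} and the
appendices, where they are absolute. The letter $v$ denotes a divergence-free field
in $\bigcap_kH^k(\R^3)$, and $F_\sigma=\nabla e^{\sigma\Delta}v$. We put
\[
Y(r):=r^{1/2}\|F_{r^2}\|_2 ,
\]
and write $Y(t,r)$ when $v=u(t)$. Under $v\mapsto\rho v(\rho\,\cdot)$, the
quantities $Y(r)$ and $\beta_v(x,r)$ become $Y(\rho r)$ and
$\beta_v(\rho x,\rho r)$.

\subsection{Function spaces and shear numbers}
For $s>0$ we have the heat characterization \cite[Theorem 2.34]{BCD}
\begin{equation}\label{heat}
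\|g\|_{\dot B^{-s}_{m,q}}\asymp
\big\|\sigma^{s/2}\|e^{\sigma\Delta}g\|_m\big\|_{L^q(d\sigma/\sigma)} .
\end{equation}
In particular $\sup_rY(r)\asymp\|v\|_{\dot B^{1/2}_{2,\infty}}$. We also use the
standard multiplier bound
\begin{equation}\label{block}
\|\dot\Delta_jv\|_m\le C2^{-j}\|F_{4^{-j}}\|_m,\qquad m=2,\infty .
\end{equation}

\begin{lemma}\label{lem:beta}
Let $2\le q\le\infty$.
\begin{enumerate}
\item[(i)] If $2r\le r'\le4r$, then
$\|\beta_v(\cdot,r)\|_\infty+b_v(r)\le Cb_v(r')$. In particular
$[v]_{p,\infty}\le C[v]_{p,q}$.
\item[(ii)] The inequality \eqref{compare} holds.
\item[(iii)] If $V$ attains the minimum in $\beta_v(x,1)$, then
\[
d_V(F_1(x))^2+\int_0^1\sigma^\kappa
e^{(1-\sigma)\Delta}\big[d_V(F_\sigma)^2\big](x)\,d\sigma\le C\beta_v(x,1)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|x-x'|\le r$, then $G_{r^2}(x-z)\le CG_{r'^2}(x'-z)$ for all $z$. Hence
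$\beta_v(x,r)\le C\beta_v(x',r')$. Average over $x'\in B(x,r)$ for the first
bound, and take $x'=x$ for the second.

(ii) Fix $V$. Let $\pi_V$ be the orthogonal projection onto $\Sh(V)^\perp$ and put
$g=\pi_V\nabla v$, so that $d_V(F_\sigma)=|e^{\sigma\Delta}g|$. With
$a(\sigma)=\sigma^{1-3/(2p)}\|e^{\sigma\Delta}g\|_p$, Minkowski's inequality in
$L^{p/2}$ gives
\[
b_v(r)^2\le\int_0^{r^2}\Big(\frac\sigma{r^2}\Big)^{2/p}a(\sigma)^2\,
\frac{d\sigma}\sigma .
\]
Young's inequality in $L^{q/2}(d\sigma/\sigma)$ and \eqref{heat} give
$[v]_{p,q}\le C\|g\|_{\dot B^{-2+3/p}_{p,q}}$.

We may take $\e=\e_3$. For $V=\R\e_3$, the entries of $g$ are those of
$\nabla v^1$ and $\nabla v^2$, together with
$\partial_3v^3=-\partial_1v^1-\partial_2v^2$. For $V=\e_3^\perp$, they are those of
$\nabla v^3$ together with $\partial_bv^a$, $a,b\in\{1,2\}$. The latter are sums of
double Riesz transforms in $(x_1,x_2)$ of $(\curl v)^3$ and $\partial_3v^3$. These
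transforms are bounded on $L^p(\R^3)$ and commute with $\dot\Delta_j$. This proves
\eqref{compare}.

(iii) The function $\pi_VF_\sigma$ solves the heat equation in $\sigma$. By
Jensen's inequality, $m(\sigma):=e^{(1-\sigma)\Delta}[d_V(F_\sigma)^2](x)$ is
nonincreasing on $(0,1]$. So the left side is at most
$C\int_0^{1/2}\sigma^\kappa m(\sigma)\,d\sigma$. Finally,
$G_{1-\sigma}\le2^{3/2}G_1$ for $\sigma\le1/2$.
\end{proof}

\begin{remark}\label{rem:example}
Take $\psi\in C_c^\infty(\R^3)$ with $\psi(\cdot,\cdot,0)\not\equiv0$. The jet
\[
v^{(1)}(x)=U\,(-\eps\partial_3\psi,\,0,\,\partial_1\psi)(x_1,x_2,\eps x_3)
\]
is divergence free, and $\|v^{(1)}\times\e_3\|_3=CU\eps^{2/3}$. Let $v^{(2)}$ be a
copy rotated by a right angle to point along $\e_1$ and translated by $X$. Put
$v=v^{(1)}+v^{(2)}$. At each $(x,r)$ choose $V$ along the jet that contributes
more. By dominated convergence,
$\limsup_{|X|\to\infty}[v]_{p,3}\le CU\eps^{2/3}$. On the other hand, for small
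$\eps$ and large $|X|$, the right side of \eqref{compare} is at least $cU$ for
every $\e$. This remark is not used below.
\end{remark}

\subsection{Classical regularity results}
\begin{lemma}\label{lem:classical}
There are absolute constants $\eps_0,c_1,c,C_k>0$ such that every classical
solution has the following properties, whenever the times involved lie in its
interval of definition.
\begin{enumerate}
\item[(i)] {\rm(\cite{CKN}, \cite[Lemma 2.2]{ESS})} If
$r^{-2}\int_{t-r^2}^t\int_{B(x,r)}(|u|^3+|P|^{3/2})<\eps_0$, then
$|\nabla^ku(t,\cdot)|\le C_kr^{-1-k}$ on $B(x,r/2)$.
\item[(ii)] {\rm(\cite{Ler})} If $\|\nabla u(t_0)\|_2\le K$, then
$\|\nabla^ku(t)\|_\infty\le C_kK^{2+2k}$ for
$\frac12c_1K^{-4}\le t-t_0\le c_1K^{-4}$.
\item[(iii)] {\rm(\cite[Section 4]{KNSS})} If $|u|\le1$ on
$[t-\frac12,t]\times\R^3$, then $\|\nabla^ku(t)\|_\infty\le C_k$.
\item[(iv)] {\rm(\cite{Ler})} If $u$ blows up at $T_*$, then
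$\|u(t)\|_\infty\ge c(T_*-t)^{-1/2}$.
\end{enumerate}
\end{lemma}

\subsection{Decomposition via Gaussian filtering}
For $r>0$ let $\bar v=e^{r^2\Delta}v$ and
$\tau_r=e^{r^2\Delta}(v\otimes v)-\bar v\otimes\bar v$. Differentiating
$e^{(r^2-\sigma)\Delta}(e^{\sigma\Delta}v\otimes e^{\sigma\Delta}v)$ in $\sigma$
gives the formula of \cite{Joh},
\begin{equation}\label{stress}
\tau_r=2\int_0^{r^2}e^{(r^2-\sigma)\Delta}\big(F_\sigma F_\sigma^{\mathsf T}\big)
\,d\sigma .
\end{equation}
Define the energy and dissipation below the scale $r$, and the flux, by
\[
E_r:=\|v\|_2^2-\|\bar v\|_2^2,\qquad
\cD_r:=\|\nabla v\|_2^2-\|\nabla\bar v\|_2^2,\qquad
\Pi_r:=\int_{\R^3}\tau_r:\nabla\bar v\,dx .
\]
Let $v=u(t)$ for a classical solution $u$. Subtracting the energy identity of
$\bar u$ from that of $u$, we get
\begin{equation}\label{balance}
\partial_tE_r+2\cD_r=-2\Pi_r .
\end{equation}
The quantities $E_r$ and $\cD_r$ are the integrals of $|\hat v|^2$ and
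$|\xi|^2|\hat v|^2$ against $1-e^{-2r^2|\xi|^2}$. It follows that, for $K\ge1$,
\begin{align}
&2rY(r)^2\le E_r=2\int_0^{r^2}\|F_\sigma\|_2^2\,d\sigma
\le4r\sup_{\rho\le r}Y(\rho)^2,\label{EY}\\
&E_r\le K^2r^2\cD_r+15\,rK^{-1}Y(Kr)^2 .\label{poincare}
\end{align}
The first inequality uses $se^{-s}\le1-e^{-s}$. For \eqref{poincare}, split at
$|\xi|=1/(Kr)$ and use $1-e^{-s}\le s$ on the low frequencies.

\section{Some energy estimates}\label{sec:energy}

We begin with the pointwise gain that comes from the invariance of shears.

\begin{lemma}[Spreading]\label{lem:spread}
For all $\rho>0$ and $K\ge1$,
\begin{equation}\label{spread}
\rho^2\|F_{\rho^2}\|_\infty\le
C\big(K^{-1/2}Y(\rho/2)+K^{5/2}\|\beta_v(\cdot,K\rho)\|_\infty\big).
\end{equation}
In particular, if $[v]_{p,\infty}\le M$, then
\begin{equation}\label{spread2}
\rho^2\|F_{\rho^2}\|_\infty\le CM^{1/6}Y(\rho/2)^{5/6}.
\end{equation}
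\end{lemma}

\begin{proof}
By scaling and translation it suffices to bound $|F_1(0)|$. Let $V$ attain the
minimum in $\beta:=\beta_v(0,K)$, and pick a unit vector $\e\in V$. Since
$\Sh(V)$ annihilates $\e$, we have $|F_\sigma\e|\le d_V(F_\sigma)$. As
$K^{2-2\kappa}\ge1$, the definition \eqref{beta} provides
$\sigma\in[\frac12,\frac34]$ with
\[
\int G_{K^2}(z)|F_\sigma(z)\e|^2\,dz\le C\beta^2 .
\]
Now $\partial_\e F_1=\nabla e^{(1-\sigma)\Delta}(F_\sigma\e)$. For $|x|\le K$,
\[
G_{K^2}(z)^{-1}\le CK^3e^{|x-z|^2/2},\qquad
|\nabla G_{1-\sigma}(x-z)|^2\le C|x-z|^2e^{-|x-z|^2}.
\]
By Cauchy--Schwarz, $|\partial_\e F_1|\le CK^{3/2}\beta$ on $B(0,K)$. Hence
\[
|F_1(0)|\le|F_1(s\e)|+CK^{5/2}\beta,\qquad 0\le s\le K .
\]
Also $|F_1|^2\le G_{3/4}*|F_{1/4}|^2$, so
$\int_\R|F_1(s\e)|^2ds\le C\|F_{1/4}\|_2^2\le CY(1/2)^2$. Averaging over
$s\in[0,K]$ proves \eqref{spread}.

If $Y(\rho/2)\ge M$, take $K=(Y(\rho/2)/M)^{1/3}$ and use
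Lemma~\ref{lem:beta}(i) to get \eqref{spread2}. Otherwise \eqref{spread2} follows
from the smoothing bound $\rho^2\|F_{\rho^2}\|_\infty\le CY(\rho/2)$.
\end{proof}

\begin{proposition}[Sublinear flux]\label{prop:flux}
Suppose $[v]_{p,\infty}\le M$. For $r>0$ let $Y_*=\sup_{\rho\le r}Y(\rho)$. Then
for every $\eps>0$,
\begin{equation}\label{flux}
2|\Pi_r|\le\cD_r+r^{-1}\big(\eps Y_*^2+C_\eps M^{6p+2}\big).
\end{equation}
\end{proposition}

\begin{proof}
We may take $r=1$. Any product of two elements of $\Sh(V)$ vanishes. Projecting
$B$ and $B'$ onto $\Sh(V)$, we find
\[
\big|B:B'B'^{\mathsf T}\big|\le|BB'|\,|B'|
\le d_V(B)|B'|^2+|B|\,d_V(B')|B'|
\]
for all matrices $B,B'$. Fix $x$ and let $V$ attain the minimum in
$\beta_v(x,1)$. Apply this inequality with $B=F_1(x)$ and $B'=F_\sigma(z)$, and
integrate in $(\sigma,z)$ as in \eqref{stress}. Cauchy--Schwarz and
Lemma~\ref{lem:beta}(iii) give
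\begin{equation}\label{density}
|\tau_1:F_1|(x)\le C\beta_v(x,1)\big(W_0(x)^2+|F_1(x)|\,W_\kappa(x)\big),
\end{equation}
where
\[
W_a^2:=\int_0^1\sigma^{-a}e^{(1-\sigma)\Delta}|F_\sigma|^2\,d\sigma .
\]
The subspace $V$ no longer appears in \eqref{density}, so its dependence on $x$
plays no role.

For $0<\sigma\le1$ we have $\|F_\sigma\|_2\le\sigma^{-1/4}Y_*$. By
\eqref{spread2}, $\|F_\sigma\|_\infty\le C\sigma^{-1}M^{1/6}Y_*^{5/6}$. Put
$\theta=1/(3p)$ and $p'=p/(p-1)$. Interpolation yields
\begin{align*}
\|W_0^2\|_{p'}&\le\int_0^1\|F_\sigma\|_2^{2/p'}\|F_\sigma\|_\infty^{2/p}d\sigma
\le CM^\theta Y_*^{2-\theta}\int_0^1\sigma^{-\frac12-\frac3{2p}}d\sigma,\\
\|F_1\|_{2p/(p-2)}&\le\|F_1\|_2^{1-2/p}\|F_1\|_\infty^{2/p}
\le CM^\theta Y_*^{1-\theta}.
\end{align*}
The last integral in the first line converges because $p>3$. Since $\kappa<1$,
\[
\|W_\kappa\|_2^2\le C\|\nabla v\|_2^2\le C(\cD_1+Y_*^2).
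\]
Integrate \eqref{density}, using H\"older's inequality and
$\|\beta_v(\cdot,1)\|_p\le M$. We obtain
\begin{align*}
2|\Pi_1|&\le CM^{1+\theta}Y_*^{1-\theta}\big(\cD_1^{1/2}+Y_*\big)\\
&\le\cD_1+CM^{2+2\theta}Y_*^{2-2\theta}+CM^{1+\theta}Y_*^{2-\theta}.
\end{align*}
Young's inequality gives \eqref{flux}, because $2(1+\theta)/\theta=6p+2$.
\end{proof}

By \eqref{balance} and \eqref{flux}, a classical solution with
$[u(t)]_{p,\infty}\le M$ satisfies
\begin{equation}\label{ode}
\partial_tE_r+\cD_r\le r^{-1}\Big(\eps\sup_{\rho\le r}Y(t,\rho)^2
+C_\eps M^{6p+2}\Big).
\end{equation}
We close this inequality with a weight. The weight allows the small scales to
forget the size of the data.

\begin{proposition}[Bounded scaled energy]\label{prop:energy}
Let $u$ be classical on $[t_0,t_1]$, with $[u(t)]_{p,\infty}\le M$ throughout. Let
$r_0\in(0,\infty]$ and $w(r)=\max\{1,r/r_0\}^{1/8}$. Then
\[
Z^2:=\sup_{t\in[t_0,t_1]}\sup_{r>0}\frac{Y(t,r)^2}{w(r)^2}
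\le\sup_{r>0}\frac{E_r(t_0)}{r\,w(r)^2}+CM^{6p+2}.
\]
\end{proposition}

\begin{proof}
The number $Z$ is finite because $u\in L^\infty_tH^1_x$. The function $w$ is
nondecreasing, $w\ge1$, and $w(Kr)\le K^{1/8}w(r)$ for $K\ge1$. So \eqref{ode} and
\eqref{poincare} give
\[
\partial_tE_r+\frac{E_r}{K^2r^2}\le\frac{r\,w(r)^2}{K^2r^2}
\Big(\big(15K^{-3/4}+K^2\eps\big)Z^2+K^2C_\eps M^{6p+2}\Big).
\]
Choose $K$, and then $\eps$, so that $15K^{-3/4}+K^2\eps\le1$. Integrating in time
and using \eqref{EY}, we get
\[
\frac{2Y(t,r)^2}{w(r)^2}\le\frac{E_r(t)}{r\,w(r)^2}
\le\frac{E_r(t_0)}{r\,w(r)^2}+Z^2+CM^{6p+2}.
\]
Take the supremum over $t$ and $r$, and subtract $Z^2$.
\end{proof}

\section{Regularity and propagation}\label{sec:reg}

In this section $u$ is a classical solution on $[-2,0]$ such that
\begin{equation}\label{H}
Y(t,r)\le N\max\{1,r\}^{1/8}\quad\text{for all }t,r,\qquad
\int_{-2}^0\|\nabla u(t)\|_2^2\,dt\le N^2 .
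\end{equation}
Here $N$ exceeds a large absolute constant $N_0$. We write $\omega=\curl u$ and
\[
\cN:=|u|+|\nabla u|+|\nabla^2u| .
\]
Our aim is Proposition~\ref{prop:terminal}. We make no attempt to optimize the
exponents.

\begin{lemma}\label{lem:basic}
For $t\in[-2,0]$, $x\in\R^3$, $j\in\mathbb Z$ and $L\ge1$,
\begin{align}
&\|\dot\Delta_ju(t)\|_2\le CN2^{-j/2}\max\{1,2^{-j/8}\},\label{dyadic}\\
&\|u(t)\|_{L^2(B(x,L))}\le CNL^{5/8},\label{morrey}\\
&\|u(t)\|_{L^6(B(x,L/2))}\le C\|\omega(t)\|_{L^2(B(x,L))}+CNL^{-3/8},
\label{divcurl}\\
&\|u\|_{L^4([-2,0]\times\R^3)}^2+\|\partial_tu\|_{L^2(-2,0;\dot H^{-1})}
\le CN^2 .\label{L4}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{dyadic} follows from \eqref{block}. For \eqref{morrey}, sum
\eqref{dyadic} over $2^j\ge1/L$. For $2^j<1/L$ use Bernstein's inequality, which
gives $\|\dot\Delta_ju\|_\infty\le CN2^{7j/8}$.

Let $\chi$ be a cutoff supported in $B(x,L)$, equal to $1$ on $B(x,L/2)$, with
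$|\nabla\chi|\le C/L$. Then \eqref{divcurl} follows from \eqref{morrey} and
$\|\chi u\|_6\le C(\|\curl(\chi u)\|_2+\|\nabla\cdot(\chi u)\|_2)$.

Bernstein's inequality also gives $\|\dot\Delta_ju\|_4\le CN2^{j/8}$ for $j\le0$,
and
\[
\|\dot\Delta_ju\|_4\le C\min\{N2^{j/4},\,2^{-j/4}\|\nabla u\|_2\}
\qquad\text{for }j\ge0 .
\]
Thus $\|u\|_4\le CN+C(N\|\nabla u\|_2)^{1/2}$. By \eqref{NS},
$\|\partial_tu\|_{\dot H^{-1}}\le\|\nabla u\|_2+\|u\|_4^2$. These two bounds and
\eqref{H} prove \eqref{L4}.
\end{proof}

\begin{lemma}[Pointwise smallness]\label{lem:local}
Let $\lambda\ge N$, $t\in[-1,0]$ and $x\in\R^3$. If
\begin{equation}\label{small}
\int_{t-1/\lambda}^t\int_{B(x,\lambda^{100})}|u|^2\le\lambda^{-100},
\end{equation}
then $\cN(t,x)<1$.
\end{lemma}

\begin{proof}
Let $Q$ be the cylinder in \eqref{small}. By Cauchy--Schwarz and \eqref{L4},
$\int_Q|u|^3\le C\lambda^{-48}$. The pressure is $P=R_aR_b(u^au^b)$, where the
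$R_a$ are the Riesz transforms. Write $P=P_1+P_2$, according as the source lies
inside or outside $B(x,\lambda^{100})$. The Calder\'on--Zygmund inequality gives
$\int_Q|P_1|^{3/2}\le C\lambda^{-48}$. On $B(x,1)$ we have
$|P_2(t')|\le C\lambda^{-150}\|u(t')\|_4^2$. So Lemma~\ref{lem:classical}(i)
applies with $r=\lambda^{-1/2}$, and
\[
|\nabla^ku(t,\cdot)|\le C\lambda^2\quad\text{on }B(x,r/2),\qquad k\le3 .
\]

Let $\psi$ be a standard mollifier at the scale $\lambda^{-3}$. Then
$\|\nabla^m\psi\|_2\le C\lambda^{14}$ for $m\le3$. For $k\le2$ put
$g(t')=(\nabla^k\psi*u(t'))(x)$. The last display gives
$|\nabla^ku(t,x)-g(t)|\le C/\lambda$. By \eqref{L4},
$|g(t)-g(t')|\le C\lambda^{16}|t-t'|^{1/2}$. Average over
$t'\in(t-\lambda^{-40},t)$ and use \eqref{small}:
\[
|g(t)|\le C\lambda^{-4}+C\lambda^{14}\lambda^{20}\lambda^{-50}.
\]
Hence $\cN(t,x)\le C/\lambda<1$.
\end{proof}

The next lemma is a version of the one-sided selection in \cite[Section 3]{LM}.

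\begin{lemma}[A half-space of regularity]\label{lem:half}
Let $n=\lceil N^{605}\rceil$ and $\lambda=4n$. Suppose that $\cN\ge1$ at some
point of $[-\frac12,0]\times\R^3$. Then, after a translation in space, there are
$s\in[\frac12,1]$, $t_*\in[-s+2/\lambda,0]$ and $|x_*|\le1$ such that
\[
\cN(t_*,x_*)\ge1,\qquad \cN\le1\ \text{ on }[-s,0]\times\{x_1\ge0\}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma=\{(t,x)\in[-1,0]\times\R^3:\cN(t,x)\ge1\}$. If $(t,x)\in\Sigma$, then
Lemma~\ref{lem:local}, with $N$ in place of $\lambda$, and Cauchy--Schwarz give
\[
\int_{-2}^0\int_{B(x,N^{100})}|u|^4\ge cN^{-500}.
\]
By \eqref{L4}, the spatial projection of $\Sigma$ is covered by at most $CN^{504}$
balls of radius $2N^{100}$. Thus $\Sigma$ is compact, and the values of $x_1$ on
$\Sigma$ lie in at most $n$ intervals of the form $[m,m+1)$.

For $0\le i\le n$ let $s_i=1-i/(2n)$, and let $X_i$ be the maximum of $x_1$ on
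$\Sigma\cap\{t\ge-s_i\}$. These $n+1$ numbers are nonincreasing in $i$ and lie in
those $n$ intervals. So $X_i-X_{i+1}<1$ for some $i$. Take $s=s_i$, and let
$(t_*,x_*)$ attain $X_{i+1}$. Translate so that $X_i=0$ and the last two
coordinates of $x_*$ vanish.
\end{proof}

We need two linear estimates for smooth vector-valued functions satisfying
\begin{equation}\label{ineq}
|\partial_tf-\Delta f|\le|f|+|\nabla f| .
\end{equation}
They are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\begin{lemma}[Backward uniqueness]\label{lem:BU}
There are absolute constants $C_0,D_0$ with the following property. Let
$0<h\le s\le1$ and $D\ge\max\{D_0,2C_0/h\}$. Suppose that \eqref{ineq} and
$|f|+|\nabla f|\le2$ hold on $[0,s]\times\overline{B(0,D)}$, and that
$\|f(s)\|_{L^2(B(0,D))}\le e^{-D^2}$. Then
\[
\int_h^s\int_{B(0,D-C_0/h)}|f|^2\le e^{-D}.
\]
\end{lemma}

\begin{lemma}[Unique continuation]\label{lem:UC}
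Suppose that \eqref{ineq} and $|f|\le1$ hold on $[-1,0]\times\R^3$, and that all
derivatives of $f$ are bounded. If $\int_{B(0,1)}|f(0)|^2\le e^{-\Lambda}$ and
$\Lambda$ exceeds an absolute constant, then for all $R>0$,
\[
\int_{B(0,R)}|f(-\tfrac12)|^2\le C\exp\big(\tfrac12R^2-\sqrt\Lambda\big).
\]
\end{lemma}

\begin{proposition}[Small terminal velocity]\label{prop:terminal}
There is an absolute constant $C_*$ such that, if \eqref{H} holds and
\begin{equation}\label{terminal}
\sup_{x}\|u(0)\|_{L^2(B(x,1))}\le\exp(-N^{C_*}),
\end{equation}
then $\cN<1$ on $[-\frac12,0]\times\R^3$.
\end{proposition}

\begin{proof}
Suppose not. Take $\lambda,s,t_*,x_*$ from Lemma~\ref{lem:half}, and set
\[
I=(t_*-1/\lambda,t_*),\qquad K=\lambda^{120},\qquad L=\lambda^{500},\qquad
D=\lambda^{3000}.
\]
Note that $I\subset[-s+1/\lambda,0]$. Since $\lambda\le N^{606}$, we can fix $C_*$
so that $N^{C_*}\ge3D^2$. We will verify \eqref{small} at $(t_*,x_*)$.

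\smallskip
\noindent{\sc Step 1.} \emph{Smallness in the half-space.}
The vorticity solves
$\partial_t\omega-\Delta\omega=\omega\cdot\nabla u-u\cdot\nabla\omega$. On
$[-s,0]\times\{x_1\ge0\}$ it therefore satisfies \eqref{ineq} and
$|\omega|+|\nabla\omega|\le2$. On each unit cube $Q$ in the half-space,
\[
\|\nabla u(0)\|_{L^2(Q)}^2\le C\|u(0)\|_{L^2(Q)}\|u(0)\|_{H^2(Q)}
\le Ce^{-3D^2}.
\]
Summing over cubes gives $\|\omega(0)\|_{L^2(B(D\e_1,D))}\le e^{-D^2}$. Apply
Lemma~\ref{lem:BU} to $f(t,x)=\omega(t-s,x+D\e_1)$ with $h=1/\lambda$. With
$z=(C_0\lambda+1)\e_1$, we obtain
\begin{equation}\label{step1}
\int_{-s+1/\lambda}^0\int_{B(z,1)}|\omega|^2\le e^{-D}.
\end{equation}

\smallskip
\noindent{\sc Step 2.} \emph{Propagation at most times.}
Let $\rho=c_2K^{-2}$, where $c_2$ is a small absolute constant. For $t\in I$ put
$t_1=t+\rho^2/2$ and $t_0=t_1-c_1K^{-4}$. Call $t$ \emph{good} if
\[
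t_1\le0,\qquad \int_{B(z,1)}|\omega(t_1)|^2\le e^{-D/2},\qquad
\|\nabla u(t_0)\|_2\le K .
\]
By \eqref{step1}, \eqref{H} and Chebyshev's inequality, the other times in $I$
form a set of measure at most
\begin{equation}\label{bad}
\rho^2+e^{-D/2}+N^2K^{-2}\le3\lambda^{-238}.
\end{equation}

Let $t$ be good. If $c_2$ is small enough, Lemma~\ref{lem:classical}(ii) gives
$\rho|u|\le1$ and $\rho^2|\nabla u|\le\frac12$ on $[t_1-\rho^2,t_1]\times\R^3$.
Hence Lemma~\ref{lem:UC} applies to
$f(t',x)=\rho^2\omega(t_1+\rho^2t',z+\rho x)$, with $\Lambda=D/2$. Take
$R=2L/\rho\le C\lambda^{740}$. Since $B(x_*,L)\subset B(z,2L)$,
\[
\int_{B(x_*,L)}|\omega(t)|^2\le
C\rho^{-1}\exp\big(C\lambda^{1480}-\sqrt{D/2}\big)\le e^{-\lambda}.
\]
By H\"older's inequality and \eqref{divcurl},
\[
\int_{B(x_*,\lambda^{100})}|u(t)|^2\le
C\lambda^{200}\big(e^{-\lambda}+N^2L^{-3/4}\big)\le C\lambda^{-173}.
\]

\smallskip
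\noindent{\sc Step 3.} \emph{Conclusion.}
At the remaining times, the same integral is at most $C\lambda^{127}$ by
\eqref{morrey}. In view of \eqref{bad},
\[
\int_I\int_{B(x_*,\lambda^{100})}|u|^2\le C\lambda^{-173}+C\lambda^{-111}
\le\lambda^{-100}.
\]
Lemma~\ref{lem:local} now gives $\cN(t_*,x_*)<1$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The preceding sections combine into a criterion at one time and one scale.

\begin{lemma}[Key lemma]\label{lem:key}
There is $c_p'$, depending only on $p$, with the following property. Let $u$ be
classical on $[0,T]$ and satisfy \eqref{hypM} with $M\ge2$. Let $\cE$ be as in
Theorem~\ref{thm:1}. If
\[
\|\beta_{u(T)}(\cdot,R)\|_\infty\le\exp(-M^{c_p'})
\quad\text{for some }0<R\le\cE^{-4}T^{1/2},
\]
then $\|\nabla^ku(T)\|_\infty\le C_k\big(\exp(M^{c_p'})/R\big)^{1+k}$ for all
$k\ge0$.
\end{lemma}

\begin{proof}
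By scaling we may take $T=1$. Put $r_0=\cE^{-4}\le\frac1{16}$.

\smallskip
\noindent{\sc Step 1.} \emph{The bounds \eqref{H} hold at all scales below $r_0$.}
By the energy identity there is $t_0\in[0,\frac12]$ with
$\|\nabla u(t_0)\|_2^2\le\cE$. Then $E_r(t_0)\le2\cE\min\{r^2,1\}$. With $w$ as in
Proposition~\ref{prop:energy}, we have $w(r)^2\ge(r/r_0)^{1/4}$, and so
\[
\frac{E_r(t_0)}{r\,w(r)^2}\le2\cE r_0^{1/4}\min\{r^{3/4},r^{-5/4}\}\le2 .
\]
That proposition gives $Y(t,r)\le Zw(r)$ for $t\in[\frac12,1]$, with
$Z\le CM^{3p+1}$.

For $0<r\le r_0$ define $u_r(t,x)=ru(1+r^2t,rx)$ for $t\in[-2,0]$. This solution
satisfies \eqref{hypM}, and the first bound in \eqref{H} with the constant $Z$.
Apply \eqref{ode} to $u_r$ at the scale $1$ with $\eps=1$, and integrate over
$[-2,0]$. By \eqref{EY},
\[
\int_{-2}^0\cD_1\,dt\le6Z^2+CM^{6p+2}.
\]
Also $\|\nabla u_r\|_2^2\le\cD_1+Z^2$. Hence $u_r$ satisfies \eqref{H} with
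$N=C_pM^{3p+1}$, where $C_p$ is large enough that $N\ge N_0$.

\smallskip
\noindent{\sc Step 2.} \emph{Small shear numbers force a small velocity.}
Let $\eps=\exp(-N^{C_*})$ and $\delta=\eps^4$. Choose $c_p'$ so that
$\exp(-M^{c_p'})\le\delta^{14}$ for all $M\ge2$. Take $r=\delta^4R$ and
$v=u_r(0)$. Our assumption implies
$\|\beta_v(\cdot,\delta^{-4})\|_\infty\le\delta^{14}$.

For $\rho=2^{-j}\in[\delta,\delta^{-1}]$, apply \eqref{spread} with
$K=\delta^{-4}/\rho\in[\delta^{-3},\delta^{-5}]$. This gives
\[
\rho^2\|F_{\rho^2}\|_\infty\le C\big(\delta^{3/2}N\delta^{-1/8}
+\delta^{-25/2}\delta^{14}\big)\le CN\delta^{11/8}.
\]
By \eqref{block}, the sum of $\|\dot\Delta_jv\|_\infty$ over these $j$ is at most
$CN\delta^{3/8}$. For the other $j$, \eqref{dyadic} and Bernstein's inequality give
\[
\sum_{2^j>1/\delta}\|\dot\Delta_jv\|_2\le CN\delta^{1/2},\qquad
\sum_{2^j<\delta}\|\dot\Delta_jv\|_\infty\le CN\delta^{7/8}.
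\]
Therefore $\sup_x\|v\|_{L^2(B(x,1))}\le CN\eps^{3/2}\le\eps$, which is
\eqref{terminal}.

Proposition~\ref{prop:terminal} and Lemma~\ref{lem:classical}(iii) yield
$\|\nabla^kv\|_\infty\le C_k$. Scaling back, we get
$\|\nabla^ku(1)\|_\infty\le C_k(\delta^4R)^{-1-k}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:1}}]
Take $T=1$. By Lemma~\ref{lem:beta}(i) and \eqref{hypA},
\[
\int_0^\infty\|\beta_{u(1)}(\cdot,R)\|_\infty^q\,\frac{dR}R\le C^qA .
\]
Put $\Lambda=2C^qA\exp(qM^{c_p'})$. The interval
$[e^{-\Lambda}\cE^{-4},\cE^{-4}]$ has measure $\Lambda$ with respect to $dR/R$. It
therefore contains an $R$ with
$\|\beta_{u(1)}(\cdot,R)\|_\infty\le\exp(-M^{c_p'})$. By Lemma~\ref{lem:key},
\[
\|\nabla^ku(1)\|_\infty\le C_k\big(\cE^4\exp(\Lambda+M^{c_p'})\big)^{1+k}.
\]
Since $M\ge2$, $q\ge2$ and $A\ge1$, we have
$\Lambda+M^{c_p'}\le A\exp(qM^{c_p})$ for a suitable $c_p$ depending only on $p$.
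\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:2}}]
For $T_*/2\le t<T_*$ let
\[
M(t)=\max\Big\{2,\sup_{t'\le t}[u(t')]_{p,\infty}\Big\},\qquad
A(t)=\max\big\{1,[u(t)]_{p,q}^q\big\}.
\]
These are finite, since $[v]_{p,q}\le C\|v\|_{\dot H^{1/2}}$ by \eqref{compare}.
Apply Theorem~\ref{thm:1} on $[0,t]$; the quantity $\cE$ stays bounded as
$t\nearrow T_*$. Comparing with Lemma~\ref{lem:classical}(iv), we get
\begin{equation}\label{final}
\tfrac12|\ln(T_*-t)|-O(1)\le A(t)\exp\big(qM(t)^{c_p}\big).
\end{equation}
If $M(t)\le M$, this is \eqref{rate2}.

Now let $\gamma=1/(2c_p)$ and $\ell(t)=\ln|\ln(T_*-t)|$. If \eqref{rate} fails,
then Lemma~\ref{lem:beta}(i) and the monotonicity of $\ell$ near $T_*$ give
$M(t)=O(\ell(t)^\gamma)$ and $A(t)=O(\ell(t)^{q\gamma})$. The right side of
\eqref{final} is then $\exp(O(\ell(t)^{1/2}))$. The left side is comparable to
$\exp\ell(t)$. This is a contradiction.
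\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:3}}]
Apply Proposition~\ref{prop:energy} on $[0,T]$ with $r_0=\infty$. By \eqref{EY} and
\eqref{heat}, both $\sup_rY(r)^2$ and $\sup_rE_r/r$ are comparable to
$\|v\|_{\dot B^{1/2}_{2,\infty}}^2$.
\end{proof}

\appendix

\section{Proof of the backward uniqueness estimate}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:BU}]
We use the usual conjugation argument (compare \cite{ESS,Tao}) with the weight
\[
\varphi(t,x)=a(t)(D^2-|x|^2),\qquad a(t)=e^{-17}(e^{17t}-1).
\]
On $[0,1]$ we have $0\le a\le1$, $17a\le a'\le17$ and $a''=17a'$. Let
$0\le\chi\le1$ be a cutoff with bounded derivatives, equal to $1$ on $B(0,D-2)$
and supported in $B(0,D-1)$. Put $g=e^\varphi\chi f$. Then
$e^\varphi(\partial_t-\Delta)(\chi f)=\mathcal Ag-\mathcal Sg$, where
\begin{gather*}
\mathcal A=\partial_t-4a\big(x\cdot\nabla+\tfrac32\big),\qquad
\mathcal S=\Delta+\Phi,\\
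\Phi=\partial_t\varphi+|\nabla\varphi|^2=a'(D^2-|x|^2)+4a^2|x|^2 .
\end{gather*}
Norms and inner products below are those of $L^2(\R^3)$ at a fixed time.
Integration by parts gives
\[
-2\langle\mathcal Ag,\mathcal Sg\rangle
=-\partial_t\langle\mathcal Sg,g\rangle-8a\|\nabla g\|^2
+\int(\partial_t\Phi-4a\,x\cdot\nabla\Phi)|g|^2 .
\]
On $B(0,D)$,
\[
\partial_t\Phi-4a\,x\cdot\nabla\Phi
=a''(D^2-|x|^2)+(16aa'-32a^3)|x|^2\ge17\Phi .
\]
Consequently
\begin{equation}\label{A1}
\|\mathcal Ag-\mathcal Sg\|^2\ge\|\mathcal Sg\|^2
-\partial_t\langle\mathcal Sg,g\rangle-8\|\nabla g\|^2+17\int\Phi|g|^2 .
\end{equation}

In the other direction, \eqref{ineq} gives
\[
|\mathcal Ag-\mathcal Sg|\le|g|+|\nabla g|+|\nabla\varphi||g|
+Ce^\varphi\mathbf 1_{\{D-2\le|x|\le D-1\}} .
\]
We have $|\nabla\varphi|^2\le\Phi$, and $\varphi\le4D$ on the shell. Thus
\begin{equation}\label{A2}
\|\mathcal Ag-\mathcal Sg\|^2\le4\|g\|^2+4\|\nabla g\|^2+4\int\Phi|g|^2
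+CD^2e^{8D}.
\end{equation}
Since $\|\nabla g\|^2=\int\Phi|g|^2-\langle\mathcal Sg,g\rangle$, we also have
\[
12\|\nabla g\|^2\le12\int\Phi|g|^2+\|\mathcal Sg\|^2+36\|g\|^2 .
\]
Together with \eqref{A1} and \eqref{A2}, this gives
\[
\int(\Phi-40)|g|^2\le\partial_t\langle\mathcal Sg,g\rangle+CD^2e^{8D}.
\]

On the support of $\chi$ we have $\Phi\ge a'(0)D\ge41$ if $D_0$ is large. Integrate
over $[0,s]$. At time $0$ the weight vanishes, so
$-\langle\mathcal Sg,g\rangle\le\|\nabla g\|^2\le CD^3$. At time $s$,
\[
\langle\mathcal Sg,g\rangle\le\int\Phi|g|^2
\le CD^2e^{2D^2}\|f(s)\|_{L^2(B(0,D))}^2\le CD^2 .
\]
Hence $\int_0^s\|g\|^2dt\le e^{9D}$. Take $C_0=5/a'(0)$. For $t\ge h$ and
$|x|\le D-C_0/h$ we have $\chi=1$ and
$2\varphi\ge2a'(0)h\cdot DC_0/h=10D$. The lemma follows.
\end{proof}

\section{Proof of the unique continuation estimate}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:UC}]
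We use the parabolic frequency function of Poon \cite{Poon}. Let
$a=1/\Lambda\le\frac14$. For $\theta\in[a,1]$ put
$g(\theta,y)=f(a-\theta,\theta^{1/2}y)$. A prime denotes $\theta\partial_\theta$,
and norms are taken in $L^2(G_1(y)\,dy)$. The operator
$\mathcal L=-\Delta+\frac12y\cdot\nabla$ is symmetric on this space, with
$\langle\mathcal Lg,g\rangle=\|\nabla g\|^2$. By \eqref{ineq},
\[
g'=\mathcal Lg+k,\qquad |k|\le\theta|g|+\theta^{1/2}|\nabla g| .
\]

Let $H=\|g\|^2\le1$, $\theta_*=a+\frac12$ and $H_*=H(\theta_*)$. We may assume
$H_*>0$. Where $H>0$, put $\nu=\|\nabla g\|^2/H$ and $\mu=1+\nu$. Then
$\|k\|^2\le2\theta\mu H$, and
\[
\mu'=\frac2H\Big(\|(\mathcal L-\nu)g\|^2+\langle(\mathcal L-\nu)g,k\rangle\Big)
\ge-\frac{\|k\|^2}{2H}\ge-\theta\mu .
\]
So $e^\theta\mu$ is nondecreasing. Moreover $(\ln H)'=2\nu+2\langle k,g\rangle/H$
and $2|\langle k,g\rangle|/H\le2\sqrt{2\mu}\le\mu+2$. Hence
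\[
\mu-4\le(\ln H)'\le3\mu .
\]
These inequalities keep $H$ positive on all of $[a,1]$.

Write $\mu_*=\mu(\theta_*)$. On $[\theta_*,1]$ we have $\mu\ge\mu_*/e$. Integrating
the lower bound there and using $H(1)\le1$, we get
$\mu_*\le C(1+\ln(1/H_*))$. On $[a,\theta_*]$ we have $\mu\le e\mu_*$, and the
upper bound gives
\[
\ln\frac1{H(a)}\le\ln\frac1{H_*}+3e\mu_*\ln\Lambda
\le C\ln\Lambda\,\Big(1+\ln\frac1{H_*}\Big).
\]
On the other hand, for large $\Lambda$,
\[
H(a)=\int|f(0,x)|^2G_a(x)\,dx\le\Lambda^{3/2}e^{-\Lambda}+Ce^{-\Lambda/8}
\le e^{-\Lambda/10}.
\]
Therefore $H_*\le\exp(-\sqrt\Lambda)$ for large $\Lambda$. Finally,
$H_*=\int|f(-\frac12,x)|^2G_{\theta_*}(x)\,dx$, and
$G_{\theta_*}\ge ce^{-R^2/2}$ on $B(0,R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} D. Albritton, \emph{Blow-up criteria for the Navier--Stokes equations
in non-endpoint critical Besov spaces}, Anal. PDE 11 (2018).

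\bibitem{BC} H.-O. Bae and H. J. Choe, \emph{A regularity criterion for the
Navier--Stokes equations}, Comm. Partial Differential Equations 32 (2007).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and
Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BP} T. Barker and C. Prange, \emph{Quantitative regularity for the
Navier--Stokes equations via spatial concentration}, Comm. Math. Phys. 385 (2021).

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of
suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35
(1982).

\bibitem{CC} D. Chae and H. J. Choe, \emph{Regularity of solutions to the
Navier--Stokes equation}, Electron. J. Differential Equations (1999).

\bibitem{CW} D. Chae and J. Wolf, \emph{On the Serrin-type condition on one
velocity component for the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 240
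(2021).

\bibitem{CZ} J.-Y. Chemin and P. Zhang, \emph{On the critical one component
regularity for 3-D Navier--Stokes system}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the
energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165
(1994).

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak,
\emph{$L_{3,\infty}$-solutions of Navier--Stokes equations and backward
uniqueness}, Russian Math. Surveys 58 (2003).

\bibitem{GKP} I. Gallagher, G. Koch and F. Planchon, \emph{Blow-up of critical
Besov norms at a potential Navier--Stokes singularity}, Comm. Math. Phys. 343
(2016).

\bibitem{HNNZ} R. Hu, P.-T. Nguyen, Q.-H. Nguyen and P. Zhang, \emph{Quantitative
bounds for bounded solutions of 3-D Navier--Stokes equations in the endpoint
critical Besov spaces}, arXiv:2411.06483.

\bibitem{Joh} P. L. Johnson, \emph{Energy transfer from large to small scales in
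turbulence by multiscale nonlinear strain and vorticity interactions}, Phys. Rev.
Lett. 124 (2020); arXiv:1912.00293.

\bibitem{Jones} P. W. Jones, \emph{Rectifiable sets and the traveling salesman
problem}, Invent. Math. 102 (1990).

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak,
\emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta
Math. 203 (2009).

\bibitem{LR} Z. Lei and X. Ren, \emph{A simplified proof of finite-time blowup of
Navier--Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem{Ler} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant
l'espace}, Acta Math. 63 (1934).

\bibitem{LM} Q. Liu and C. Meng, \emph{Double-exponential quantitative regularity
for the three-dimensional Navier--Stokes equations}, arXiv:2612.50868.

\bibitem{LZ} Y. Liu and P. Zhang, \emph{On the one time-varying component
regularity criteria for 3-D Navier--Stokes equations}, arXiv:2312.03153.

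\bibitem{Mil} E. Miller, \emph{A locally anisotropic regularity criterion for the
Navier--Stokes equation in terms of vorticity}, arXiv:2002.02152.

\bibitem{Pal} S. Palasek, \emph{Improved quantitative regularity for the
Navier--Stokes equations in a scale of critical spaces}, Arch. Ration. Mech. Anal.
242 (2021).

\bibitem{Poon} C.-C. Poon, \emph{Unique continuation for parabolic equations},
Comm. Partial Differential Equations 21 (1996).

\bibitem{Tao} T. Tao, \emph{Quantitative bounds for critically bounded solutions to
the Navier--Stokes equations}, Proc. Sympos. Pure Math. 104, Amer. Math. Soc., 2021.

\bibitem{WWZ} W. Wang, D. Wu and Z. Zhang, \emph{Scaling invariant Serrin criterion
via one velocity component for the Navier--Stokes equations}, arXiv:2005.11906.

\end{thebibliography}

\end{document}
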